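# A short proof of the explicit dilation theorem for the symmetrized bidisc

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pal, and independently Bhattacharyya and Sau, gave an explicit minimal $\Gamma$-unitary dilation of every $\Gamma$-contraction $(S,P)$. We prove their theorem directly from the definition of a $\Gamma$-contraction. The sequence $2I,\ S,\ 2P,\ SP,\ 2P^2,\ SP^2,\dots$ is positive definite, and the Cauchy–Schwarz inequality between its odd and even positions produces the dilation. Its matrix can then be read off. The fundamental operators are not needed as input: they appear as diagonal entries.

## 1. The theorem

Put
$$
\Gamma=\{(z_1+z_2,z_1z_2):|z_1|,|z_2|\le 1\},\qquad
b\Gamma=\{(z_1+z_2,z_1z_2):|z_1|=|z_2|=1\}.
$$
A commuting pair $(S,P)$ of bounded operators on a complex Hilbert space $H$ is a *$\Gamma$-contraction* if
$$
\|f(S,P)\|\le \sup_\Gamma|f|\quad\text{for every scalar polynomial } f .
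$$
Every pair having $\Gamma$ as a spectral set satisfies this inequality, and it gives $\|S\|\le2$ and $\|P\|\le 1$.

A *$\Gamma$-unitary* is a commuting pair $(T,U)$ of normal operators with joint spectrum in $b\Gamma$. If it acts on $K\supseteq H$, it *dilates* $(S,P)$ when $P_HT^mU^n|_H=S^mP^n$ for all $m,n\ge0$, where $P_H$ is the orthogonal projection onto $H$. The dilation is *minimal* if no proper closed subspace containing $H$ reduces both $T$ and $U$.

Let $D=(I-P^*P)^{1/2}$ and $D_*=(I-PP^*)^{1/2}$, and let $\mathcal D$ and $\mathcal D_*$ be the closures of their ranges. Put
$$
K=\bigoplus_{i\in\mathbb Z}E_i,\qquad E_i=\mathcal D\ \ (i<0),\qquad E_0=H,\qquad E_i=\mathcal D_*\ \ (i>0).
$$
Schäffer's minimal unitary dilation of $P$ ([8], [9, §I.5]) is the operator on $K$ given by
$$
(Ux)_{-1}=Dx_0-P^*x_1,\qquad (Ux)_0=Px_0+D_*x_1,\qquad (Ux)_i=x_{i+1}\quad(i\ne-1,0). \tag{1}
$$

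**Theorem.** *Let $(S,P)$ be a $\Gamma$-contraction. There are unique bounded operators $F$ on $\mathcal D$ and $F_*$ on $\mathcal D_*$, called the fundamental operators, such that*
$$
S-S^*P=DFD,\qquad S^*-SP^*=D_*F_*D_* . \tag{2}
$$
*Define $T$ on $K$ by*
$$
(Tx)_i=\begin{cases}
Fx_i+F^*x_{i+1}, & i\le-2,\\
Fx_{-1}+F^*Dx_0-F^*P^*x_1, & i=-1,\\
Sx_0+D_*F_*x_1, & i=0,\\
F_*^*x_i+F_*x_{i+1}, & i\ge1 .
\end{cases} \tag{3}
$$
*Then $(T,U)$ is a minimal $\Gamma$-unitary dilation of $(S,P)$.*

This is the main theorem of Pal [6, Theorem 4.3], together with the existence and uniqueness of the operators in its statement.

## 2. Earlier proofs and what is new

Agler and Young proved that a $\Gamma$-unitary dilation exists [1] and developed a model theory from it [2]. Bhattacharyya, Pal and Shyam Roy [3] solved (2) using the operator Fejér–Riesz theorem. They showed that the solutions have numerical radius at most $1$, and constructed an explicit $\Gamma$-isometric dilation. Sarkar [7] gave a short treatment of the isometric dilation, starting from the dilation of Agler and Young.

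I know of two proofs of the explicit unitary theorem.

* Pal [6] obtains $F$ and $F_*$ from the Agler–Young model and a theorem of Douglas, Muhly and Pearcy. He verifies $TU=UT$ and $T=T^*U$ through seven operator identities. He then bounds the spectral radius of $T$, using the numerical radius bounds and a spectral inclusion for triangular matrices.
* Bhattacharyya and Sau [4] start from the fundamental operators and the isometric dilation of [3]. They extend that dilation using similar identities and the same spectral inclusion. They also prove uniqueness.

Both verifications can be shortened by the observation, recorded in [5], that $T=T^*U$ with $U$ unitary forces $TU=UT$. One must still construct $F$ and $F_*$, bound their numerical radii, verify $T=T^*U$, and estimate the spectrum.

**What is new is the proof**, which runs in the opposite direction. One application of Cauchy–Schwarz constructs $T$ on $K$, with $\|T\|\le2$, $TU=UT$ and $T=T^*U$ built in. Formulas (2) and (3) are then consequences. The proof needs no earlier result about $\Gamma$-contractions, no factorization or extension theorem, no numerical radius estimate, and no identity relating $F$ to $F_*$. Besides elementary operator theory, it uses only the one-variable matrix (1) and the functional calculus for commuting normal operators.

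Three ingredients have antecedents.

* Inequality (7) below is a form of the positivity condition of Agler and Young [1]. We reprove it in a few lines.
* Passing from a function with positive real part to a positive definite sequence is the classical Herglotz argument, used for a single contraction in [9, §I.8].
* Triangularity of a dilation on $K$, and the recovery of its entries, appear in the uniqueness proof of [4]. Steps 3 and 4 give a short version that does not presuppose $F$ or $F_*$.

I have not found the odd–even construction of Step 2 in the literature.

## 3. Proof of the theorem

Write $X_{ij}:E_j\to E_i$ for the matrix entries of an operator $X$ on $K$, and put $K_j=\bigoplus_{i\le j}E_i$.

We recall the standard properties of (1). Since $PD=D_*P$, the block
$$
\begin{pmatrix}D&-P^*\\ P&D_*\end{pmatrix}:E_0\oplus E_1\to E_{-1}\oplus E_0
$$
is unitary. On every other $E_j$, the operator $U$ is the identity map onto $E_{j-1}$. So $U$ is unitary and upper triangular, and $P_HU^n|_H=P^n$ for $n\ge0$. Moreover,
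$$
UK_j=K_{j-1}\quad(j\neq0),\qquad K_0=\bigvee_{n\ge0}U^nH,\qquad K_{-1}^{\perp}=\bigvee_{n\ge0}U^{-n}H, \tag{4}
$$
where $\bigvee$ denotes closed linear span. For the last two equalities, note that $U^n(Uh-Ph)$ is $Dh$ placed in $E_{-n-1}$, while $U^{-n}(U^*h-P^*h)$ is $D_*h$ placed in $E_{n+1}$. In particular, $K=\bigvee_{n\in\mathbb Z}U^nH$.

### Step 1. A positive definite sequence

Define
$$
C_{2n}=2P^n,\qquad C_{2n+1}=SP^n,\qquad C_{-n}=C_n^*\qquad(n\ge0). \tag{5}
$$
We claim that the sesquilinear form
$$
[v,w]=\sum_{j,l\in\mathbb Z}\langle C_{j-l}v_j,w_l\rangle \tag{6}
$$
on finitely supported sequences in $H$ is positive semidefinite.

Fix $|z|<1$ and consider
$$
\varphi(s,p)=\frac{1+zs+z^2p}{1-z^2p}=1+sz+2pz^2+spz^3+2p^2z^4+\cdots .
$$
The series converges uniformly on $\Gamma$, so $\varphi$ lies in the closure $A$ of the polynomials in $C(\Gamma)$. At $(s,p)=(z_1+z_2,z_1z_2)\in\Gamma$ we have
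$$
\frac1{\varphi(s,p)}=\frac1{1+zz_1}+\frac1{1+zz_2}-1 .
$$
Each of the two fractions on the right has real part greater than $\tfrac12$. Hence $\operatorname{Re}\varphi>0$ on $\Gamma$.

By hypothesis, $f\mapsto f(S,P)$ extends by continuity to a contractive unital homomorphism on $A$. Therefore $\|e^{-t\varphi(S,P)}h\|^2\le\|h\|^2$ for $t\ge0$ and $h\in H$. Differentiating at $t=0$ and writing $z=re^{i\theta}$ gives
$$
0\le\varphi(S,P)+\varphi(S,P)^*=\sum_{n\in\mathbb Z}r^{|n|}e^{in\theta}C_n. \tag{7}
$$
Evaluate this quadratic form at the vector $\sum_je^{-ij\theta}v_j$ and average over $\theta$. The result is $\sum_{j,l} r^{|j-l|}\langle C_{j-l}v_j,v_l\rangle\ge0$. Letting $r\to1$ proves the claim.

### Step 2. Cauchy–Schwarz gives a $\Gamma$-unitary

Take finite sums $x=\sum_mU^mh_m$ and $y=\sum_nU^nk_n$, with $m,n\in\mathbb Z$ and $h_m,k_n\in H$. Place the $h_m$ at the odd positions of a sequence $v$, and the $k_n$ at the even positions of a sequence $w$:
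$$
v_{2m+1}=h_m,\quad v_{2m}=0,\qquad w_{2n}=k_n,\quad w_{2n+1}=0.
$$
Since $C_{2n}=2P_HU^n|_H$ for every $n\in\mathbb Z$, we have $[v,v]=2\|x\|^2$ and $[w,w]=2\|y\|^2$. The Cauchy–Schwarz inequality for (6) gives
$$
|[v,w]|\le2\|x\|\,\|y\|.
$$
Thus $[v,w]$ depends only on $x$ and $y$, and it extends to a bounded sesquilinear form on $K$. So there is an operator $T$ on $K$ with $\|T\|\le2$ and
$$
\langle TU^mh,U^nk\rangle=\langle C_{2(m-n)+1}h,k\rangle\qquad(m,n\in\mathbb Z,\ h,k\in H). \tag{8}
$$
We work with this $T$ and show in Step 4 that it is given by (3).

The right side of (8) depends on $m,n$ only through $m-n$, so $U^*TU=T$. Also
$$
\langle T^*U^{m+1}h,U^nk\rangle=\langle h,C_{2(n-m)-1}k\rangle=\langle C_{2(m-n)+1}h,k\rangle,
$$
so $T^*U=T$. Hence
$$
TU=UT,\qquad T=T^*U=UT^*. \tag{9}
$$

In particular, $T^*=TU^*$ commutes with $T$, so $T$ is normal. By the functional calculus, each point $(s,p)$ of the joint spectrum of $(T,U)$ satisfies $|p|=1$, $s=\bar sp$ and $|s|\le2$. Write $p=\zeta^2$. Then $s\bar\zeta$ is real and lies in $[-2,2]$, so it equals $2\cos\alpha$ for some real $\alpha$. Thus $s$ and $p$ are the sum and product of the unimodular numbers $\zeta e^{\pm i\alpha}$. Therefore $(T,U)$ is a $\Gamma$-unitary.

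### Step 3. It is a minimal dilation

We claim that
$$
\langle Tx,y\rangle=\langle Sx_0,y_0\rangle\qquad(x\in K_0,\ y\in K_{-1}^\perp). \tag{10}
$$
By (4), it suffices to take $x=U^mh$ and $y=U^{-n}k$ with $m,n\ge0$. Then (10) reads $\langle SP^{m+n}h,k\rangle=\langle SP^mh,P^{*n}k\rangle$, which holds because $SP=PS$.

It follows from (10) that $T_{00}=S$ and that $T$ leaves $K_0$ and $K_{-1}$ invariant. By (4), every $K_j$ is the image of one of these two spaces under an integer power of $U$. Since $T$ commutes with $U$, it leaves every $K_j$ invariant. That is, $T$ is upper triangular.

Both $T$ and $U$ are upper triangular, so $(T^mU^n)_{00}=S^mP^n$ for $m,n\ge0$. Thus $(T,U)$ dilates $(S,P)$. The dilation is minimal because the spaces $U^nH$, $n\in\mathbb Z$, already span $K$.

### Step 4. Reading off the matrix

*Define* $F=T_{-1,-1}$ and $F_*=(T_{11})^*$. For $j\ne0,1$, the relation $T=U^*TU$ gives $T_{jj}=T_{j-1,j-1}$. So the diagonal of $T$ is
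$$
\dots,\ F,\ F,\ S,\ F_*^*,\ F_*^*,\ \dots
$$
By triangularity, the equations $T=T^*U=UT^*$ read
$$
T_{ij}=\sum_{k\le i}(T_{ki})^*U_{kj}=\sum_{k\ge j}U_{ik}(T_{jk})^*. \tag{11}
$$

Let $i<j$. If $i<0$, only the term $k=i$ survives in the first sum: for $k<i$, row $k$ of $U$ vanishes outside column $k+1$, and $k+1<j$. If $j>0$, only the term $k=j$ survives in the second sum: for $k>j$, column $k$ of $U$ vanishes outside row $k-1$, and $k-1>i$. Hence, for $i<j$,
$$
T_{ij}=F^*U_{ij}\quad\text{if } i<0,\qquad\qquad T_{ij}=U_{ij}F_*\quad\text{if } j>0 . \tag{12}
$$
Using the first formula in the rows $i<0$ and the second in the rows $i\ge0$ gives exactly (3).

Finally, put $i=j=0$ in (11). Since $T_{-1,0}=F^*D$ and $T_{01}=D_*F_*$, we get
$$
S=S^*P+DFD,\qquad S=PS^*+D_*F_*^*D_* .
$$
The first equation and the adjoint of the second are (2). The solutions of (2) are unique because the ranges of $D$ and $D_*$ are dense in $\mathcal D$ and $\mathcal D_*$. This completes the proof. $\qquad\blacksquare$

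## 4. By-products

The following known results were not used above. Each now follows in a few lines.

**Uniqueness** [4]. *If $(T',U)$ is a $\Gamma$-unitary dilation of $(S,P)$ on $K$, then $T'=T$.*

Since $\bar s=s\bar p$ on $b\Gamma$, we have $(T'U^n)^*=T'U^{-n-1}$. The equality $P_HT'U^n|_H=C_{2n+1}$ holds for $n\ge0$, and taking adjoints extends it to all $n\in\mathbb Z$. So $T'$ satisfies (8), which determines $T$.

**Numerical radius** [3]. *The operators $F$ and $F_*$ have numerical radius at most $1$.*

Let $e\in\mathcal D$ be a unit vector, let $a=\langle Fe,e\rangle$, and let $|\lambda|=1$. Put $x_{-j}=\lambda^je$ for $1\le j\le N$, with all other coordinates zero. By (3),
$$
|Na+(N-1)\bar\lambda\bar a|=|\langle Tx,x\rangle|\le2N .
$$
A suitable choice of $\lambda$ gives $(2N-1)|a|\le2N$, and letting $N\to\infty$ gives $|a|\le1$. The same argument on the positive coordinates applies to $F_*$.

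**The relation $F^*P^*=P^*F_*$ on $\mathcal D_*$** [4, 6]. This follows by comparing the two formulas in (12) at the entry $(i,j)=(-1,1)$.
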